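# A short proof that the silting pairs complex and the stability manifold of a discrete derived category are contractible

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broomhead, Pauksztello and Ploog proved that the silting pairs complex of a derived-discrete algebra is contractible. Using work of Qiu and Woolf, they deduced that its stability manifold is contractible. We prove both statements directly from one elementary lemma on t-structures. The complex is built by attaching cones along smaller complexes of the same kind. The manifold is built by attaching convex open sets along star-shaped open sets. Both arguments apply to all silting-discrete algebras.

## 1. Introduction

### The theorem

Let $\Lambda$ be a finite-dimensional algebra over an algebraically closed field. Put $\mathsf D=\mathsf D^b(\operatorname{mod}\Lambda)$ and $\mathsf K=\mathsf K^b(\operatorname{proj}\Lambda)\subseteq\mathsf D$, with shift $\Sigma$.

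A subcategory $\mathsf M=\operatorname{add}M$ of $\mathsf K$ is *silting* if $\operatorname{Hom}^{>0}(M,M)=0$ and $\operatorname{thick}M=\mathsf K$. As in [BPP], write $\mathsf M\le\mathsf N$ if $\operatorname{Hom}^{>0}(\mathsf M,\mathsf N)=0$.

A *silting pair* $(\mathsf M,\mathsf M')$ consists of a silting subcategory $\mathsf M$ and the additive closure $\mathsf M'$ of some of its indecomposables. Complete a right $\mathsf M'$-approximation $M''\to M$ to a triangle
$$Y\to M''\to M\to\Sigma Y. \tag{1}$$
The *right mutation* $\mathsf R_{\mathsf M'}\mathsf M=\operatorname{add}(\mathsf M'\cup\{Y\})$ is again silting [AI, Theorem 2.31]. Let $Q$ be the set of silting pairs, ordered by
$$(\mathsf N,\mathsf N')\le(\mathsf M,\mathsf M')\iff \mathsf R_{\mathsf M'}\mathsf M\le\mathsf R_{\mathsf N'}\mathsf N\le\mathsf N\le\mathsf M,$$
and let $|Q|$ be its order complex.

For $1\le r\le n$ and $m\ge0$, the derived-discrete algebra $\Lambda(r,n,m)$ of [BGS] is defined as follows. Its quiver consists of a cycle of arrows $a_i\colon i\to i+1$, for $i\in\mathbb Z/n$, and a linearly oriented tail of $m$ arrows ending at $0$. Its relations are the paths $a_{i-1}a_i$ for $n-r<i\le n$. This algebra is gentle. The case treated in [BPP] is $r<n$, where $\mathsf K=\mathsf D$.

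**Theorem.** *Let $\Lambda=\Lambda(r,n,m)$, or more generally let $\Lambda$ be silting-discrete. Then:*

* **(a)** *$|Q|$ is contractible.*
* **(b)** *The stability manifold $\operatorname{Stab}(\mathsf D)$ is contractible.*
* **(c)** *$Q$ is the poset of cells of a regular CW complex.*

The complex in (c) is the *silting pairs CW complex*. A regular CW complex is homeomorphic to the order complex of its poset of cells. Hence (a) and (c) give the main theorem of [BPP], its Theorem 7.1, including the existence of the complex. Part (b) gives [BPP, Theorem 8.10].

### Previous proofs

The proof in [BPP] has three stages. Silting-discreteness of $\Lambda(r,n,m)$ is derived from the Auslander–Reiten quiver, Hom-hammocks and silting reduction. A calculus of Bongartz completions is developed to construct the cells. Maps from spheres are then pushed off one maximal vertex at a time.

Part (b) relies on Qiu and Woolf [QW], who independently proved that every finite-type component of a stability space is contractible. They stratify the component, determine the closure relations between strata, and show that the stratification is regular and totally normal. This allows them to apply a theorem of Furuse, Mukouyama and Tamaki [FMT].

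Pauksztello, Saorín and Zvonareva [PSZ] extended these results to silting-discrete algebras. Adachi, Mizuno and Yang [AMY] obtained (b) in a setting that also includes dg algebras. Both papers import the topology from [QW]. To my knowledge this has remained the simplest route. Its ingredients are summarised in [AW].

### What is new

The statements are known. The contribution is a simpler proof.

* **Part (a)** is a short induction on finite sets of t-structures (§4). The class of sets is chosen so that the intersection in the gluing step is another instance of the induction hypothesis. The cell structure and Bongartz completion are therefore not needed.
* **Part (b)** is proved directly in the manifold (§5). Masses and phases of simple objects give one convex chart for each heart. The key observation is that, in a suitable order, each chart meets the union of its predecessors in an explicit star-shaped set. No stratification, classifying space or comparison with $|Q|$ is used, and connectedness needs no separate argument.

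The algebra needed for both parts is proved in §3. Part (c) is proved last and is not used for (a) or (b). No result of [BPP], [QW], [PSZ] or [AMY] is assumed.

Several ideas are borrowed. Removing an extreme vertex is the strategy of [BPP]. Charts of our kind go back to Macrì [Ma] for exceptional collections, and Dimitrov and Katzarkov [DK] glued contractible open sets to treat the acyclic triangular quiver. Rotations of algebraic hearts also appear in [QW, OW]. The shelling in §6 follows Demonet, Iyama and Jasso [DIJ, Theorem 5.4].

## 2. Standard background

An *aisle* will mean the subcategory $A$ of objects in degrees $\le0$ for a bounded t-structure on $\mathsf D$. It is closed under $\Sigma$ and extensions. Write $\mathcal H_A$ for the heart and $H^i_A$ for the cohomology functors.

Call $A$ *algebraic* if $\mathcal H_A$ is a length category. The set $\operatorname{Sim}A$ of its simple objects is then a basis of $K_0(\mathsf D)$, and so is finite. We order aisles by inclusion, and $[A,B]$ denotes the set of algebraic aisles between $A$ and $B$.

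**The Koenig–Yang correspondence** [KY, Theorem 6.1 and §§4, 5, 7]. The map
$$\mathsf M\longmapsto A(\mathsf M)=\{X\in\mathsf D:\operatorname{Hom}^{>0}(\mathsf M,X)=0\}$$
is a bijection from silting subcategories to algebraic aisles, and $\mathsf M\le\mathsf N$ if and only if $A(\mathsf M)\supseteq A(\mathsf N)$. The heart of $A=A(\mathsf M)$ consists of the $X$ with $\operatorname{Hom}(M,\Sigma^iX)=0$ for all $i\neq0$. The functor $\operatorname{Hom}(M,-)$ identifies it with $\operatorname{mod}\operatorname{End}M$.

Write $\mathsf M(A)$ for the silting subcategory corresponding to $A$. Its indecomposables can thus be labelled $M_S$, for $S\in\operatorname{Sim}A$, so that
$$\operatorname{Hom}(M_S,\Sigma^iX)\ne0\iff S\text{ is a composition factor of }H^i_AX. \tag{2}$$

Let $\mathsf D^{\le0}=A(\operatorname{add}\Lambda)$ be the standard aisle. Every aisle $B$ satisfies
$$\mathsf D^{\le-k}\subseteq B\subseteq\mathsf D^{\le k}\quad\text{for }k\gg0, \tag{3}$$
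because $\Sigma^kS\in B$ and $\Sigma^{-k-1}S\in B^\perp$ for all simple $\Lambda$-modules $S$ once $k$ is large. Hence $\Lambda$ is *silting-discrete*, meaning that all intervals of silting subcategories are finite, exactly when all the sets
$$F_k=[\mathsf D^{\le-k},\mathsf D^{\le k}]\qquad(k\ge0)$$
are finite.

**Gluing.** We use two facts about subcomplexes of a simplicial complex, and likewise about open subsets of a second countable manifold.

* If $U$, $V$ and $U\cap V$ are contractible, then so is $U\cup V$.
* The union of an increasing sequence of contractible sets is contractible.

The first follows from the theorems of van Kampen, Mayer–Vietoris, Hurewicz and Whitehead. The second follows from compactness of spheres and Whitehead's theorem.

## 3. Three lemmas

**Lemma 1.** *The algebra $\Lambda(r,n,m)$ is silting-discrete.*

*Proof.* We use the description of indecomposable perfect complexes over a gentle algebra [BM, Theorem 3], recalled in [ALP, §2]. Each is a string complex or a band complex. Only the following features matter.

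* A *homotopy string* is a walk whose letters are nontrivial nonzero paths $p$ (direct letters) or their formal inverses. In a subword $p^{-1}q$, the paths $p$ and $q$ leave the same vertex by different arrows.
* A string determines its complex up to shift. The complex has radical differential and one indecomposable projective at each position of the walk. Each letter changes the degree by one, with opposite signs for direct and inverse letters.
* A band complex comes from a closed string $w$ containing letters of both kinds, such that $w^2$ is also a string.

In our quiver only one arrow leaves each vertex, so an inverse letter is never followed by a direct letter. Hence there are no bands, and a string changes direction at most once. A string complex in degrees $[-k,k]$ therefore has at most $4k$ letters. There are finitely many letters, so there are finitely many such complexes.

Now let $A\in F_k$ and let $X\in\mathsf M(A)$ be indecomposable, written as a string complex. Then $X\in\mathsf D^{\le k}$ and $\operatorname{Hom}(X,\mathsf D^{\le-k-1})=0$. For every simple module $S$ and every $|i|>k$, this gives
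$$\operatorname{Hom}_\Lambda(X^i,S)=\operatorname{Hom}_{\mathsf D}(X,\Sigma^{-i}S)=0.$$
So $X$ lies in degrees $[-k,k]$. Only finitely many $X$ can occur, and $F_k$ is finite. ∎

From now on $\Lambda$ is any silting-discrete algebra. For an algebraic aisle $A$ and a subset $I\subseteq\operatorname{Sim}A$, put
$$A_I=\{X\in\Sigma^{-1}A:\text{all composition factors of }H^1_AX\text{ lie in }I\}.$$
This is the extension closure of $A$ and $\Sigma^{-1}I$. The next lemma is the usual dictionary between mutation and tilting; compare [KY] and [BPP, Lemma 4.1].

**Lemma 2.** *Let $A=A(\mathsf M)$, $I\subseteq\operatorname{Sim}A$ and $\mathsf M'=\operatorname{add}\{M_S:S\notin I\}$. Then*
$$A(\mathsf R_{\mathsf M'}\mathsf M)=\{X\in\Sigma^{-1}A:\operatorname{Hom}(\mathsf M',\Sigma X)=0\}=A_I.$$
*In particular, $A_I$ is an algebraic aisle.*

*Proof.* If $\operatorname{Hom}^{>0}(\mathsf M',X)=0$, then (1) gives $\operatorname{Hom}(Y,\Sigma^iX)\cong\operatorname{Hom}(M,\Sigma^{i+1}X)$ for all $i>0$. So $X\in A(\mathsf R_{\mathsf M'}\mathsf M)$ if and only if $\operatorname{Hom}^{>0}(\mathsf M',X)=0$ and $\operatorname{Hom}^{>1}(M,X)=0$. This is the first equality. The second follows from (2). ∎

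Call the interval $[A,A_I]$ the *cell* of the pair $(\mathsf M,\mathsf M')$. It determines $A$ and $I$, and hence the pair. By Lemma 2 and the definition of the order on pairs,

> $Q$ is the set of cells $[A,A_I]$, ordered by inclusion.

The following lemma drives all three parts of the theorem. Its second part is a t-structure counterpart of the relation between mutation and order in [AI, §2].

**Lemma 3.** *Let $A\subseteq B$ be aisles, with $A$ algebraic, and put*
$$I(A,B)=\{S\in\operatorname{Sim}A:\Sigma^{-1}S\in B\}.$$

1. *$A_J\subseteq B$ if and only if $J\subseteq I(A,B)$.*
2. *If $A\ne B$, then $I(A,B)\neq\varnothing$.*

*Proof.* The first statement holds because $B$ is closed under extensions.

For the second, take $X\in B\setminus A$. After applying a nonnegative power of $\Sigma$, we may assume that its top nonzero $A$-cohomology is $H^1_AX$. Choose a simple quotient $S$ of $H^1_AX$. Complete the composite $X\to\Sigma^{-1}H^1_AX\to\Sigma^{-1}S$ to a triangle
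$$X\to\Sigma^{-1}S\to X'\to\Sigma X.$$
The long exact cohomology sequence gives $X'\in A\subseteq B$. Hence $\Sigma^{-1}S\in B$. ∎

This immediately recovers a theorem of [PSZ] and [AMY].

**Corollary 4.** *Every aisle $B$ is algebraic.*

*Proof.* By (3), some finite set $F_k$ has a member contained in $B$, with $B\subseteq\mathsf D^{\le k}$. Choose a maximal such member $A$. If $A\ne B$, then $A_{I(A,B)}$ is a larger one, by Lemmas 2 and 3. ∎

## 4. Proof of (a)

For a set $F$ of aisles, let $Q(F)$ be the poset of cells contained in $F$. Call $F$ *good* if it is finite, has a greatest element $B$, and contains $[A,B]$ for every $A\in F$.

The sets $F_k$ are good, and $|Q|$ is the increasing union of the $|Q(F_k)|$. So it suffices to prove that **$|Q(F)|$ is contractible for every good $F$.**

We use induction on the size of $F$. If $F=\{B\}$, then $|Q(F)|$ is a point. Otherwise choose a minimal element $A$ of $F$, and put
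$$I=I(A,B),\qquad G=[A,A_I].$$
Lemma 3 gives $A\subsetneq A_I\subseteq B$. Hence $G\subseteq F$, and both $F\setminus\{A\}$ and $G\setminus\{A\}$ are good sets smaller than $F$.

A cell in $Q(F)$ that contains $A$ has the form $[A,A_J]$, since $A$ is minimal. By Lemma 3 we have $J\subseteq I$, so this cell is contained in $G$. Sorting chains of cells by whether their largest member contains $A$, we obtain
$$|Q(F)|=|Q(F\setminus\{A\})|\cup|Q(G)|,$$
$$|Q(F\setminus\{A\})|\cap|Q(G)|=|Q(G\setminus\{A\})|.$$
The poset $Q(G)$ has the greatest element $G$, so $|Q(G)|$ is a cone. The complexes $|Q(F\setminus\{A\})|$ and $|Q(G\setminus\{A\})|$ are contractible by induction. By gluing, so is $|Q(F)|$. ∎

## 5. Proof of (b)

Write $\sigma=(Z,\mathcal P)$ for a stability condition, with central charge $Z\colon K_0(\mathsf D)\to\mathbb C$. The manifold $\operatorname{Stab}(\mathsf D)$ consists of the locally finite ones. We use these basic facts.

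* **(S1)** The subcategories $\mathcal P(>t)$ and $\mathcal P(\ge t)$ are aisles, with hearts $\mathcal P(t,t+1]$ and $\mathcal P[t,t+1)$. The largest and smallest phases of a fixed nonzero object depend continuously on $\sigma$ [Br, §§3, 6].
* **(S2)** Let $\mathcal H$ be a length heart and $t\in\mathbb R$. Suppose $Z$ sends each simple object of $\mathcal H$ into $\{\mu e^{i\pi\phi}:\mu>0,\ t<\phi\le t+1\}$. Then there is a unique stability condition with charge $Z$ and $\mathcal P(t,t+1]=\mathcal H$. This is [Br, Propositions 2.4 and 5.3], after a rotation.
* **(S3)** Suppose $\sigma$ has the *support property*: $|Z(X)|\ge c\|X\|$ for all semistable $X$, for some $c>0$ and some norm on $K_0(\mathsf D)\otimes\mathbb R$. Then $\sigma$ is locally finite, and the central charge map to $\operatorname{Hom}(K_0(\mathsf D),\mathbb C)$ is a local homeomorphism at $\sigma$. See [Br, Theorem 1.2] and [BaM, Appendix B].

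Each $\sigma$ determines a totally ordered set of aisles
$$\operatorname{ch}(\sigma)=\{\mathcal P(>t),\ \mathcal P(\ge t):t\in\mathbb R\}.$$
Put $U_A=\{\sigma:A\in\operatorname{ch}(\sigma)\}$. By (3) and Corollary 4, the sets $U_A$ with $A\in\bigcup_kF_k$ cover $\operatorname{Stab}(\mathsf D)$.

**Lemma 5.** *The set $U_A$ is open, and the objects $S\in\operatorname{Sim}A$ are semistable throughout it. Their masses $\mu_S=|Z(S)|$ and phases $\phi_S$ define a homeomorphism from $U_A$ onto the convex set*
$$W_A=\{(\mu,\phi):\mu_S>0\text{ and }|\phi_S-\phi_T|<1\text{ for all }S,T\in\operatorname{Sim}A\}.$$

*Proof.* If $\sigma\in U_A$, then the finite set $\operatorname{Sim}A$ lies in some $\mathcal P(t,t+1]$ or $\mathcal P[t,t+1)$. Moving $t$ slightly gives
$$\operatorname{Sim}A\subseteq\mathcal P(t,t+1). \tag{4}$$
Conversely, (4) implies $\mathcal H_A\subseteq\mathcal P(t,t+1]$. Nested hearts of bounded t-structures are equal, so $A=\mathcal P(>t)$. Thus $\sigma\in U_A$ if and only if (4) holds for some $t$. This is an open condition by (S1). Each $S$ is then simple in $\mathcal P(t,t+1]$, and hence semistable. We obtain a continuous map $U_A\to W_A$.

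Given $(\mu,\phi)\in W_A$, choose $t$ with $t<\phi_S<t+1$ for all $S$. A preimage must have $Z(S)=\mu_Se^{i\pi\phi_S}$ and $\mathcal P(t,t+1]=\mathcal H_A$. By (S2), exactly one stability condition has these properties. It has the support property, because every semistable object is a shift of some $X\in\mathcal H_A$, and
$$|Z(X)|\ge\operatorname{Im}\bigl(e^{-i\pi t}Z(X)\bigr)\ge\operatorname{length}(X)\cdot\min_S\mu_S\sin\pi(\phi_S-t).$$
So $U_A\to W_A$ is bijective.

Its composite with the local homeomorphism $(\mu,\phi)\mapsto(\mu_Se^{i\pi\phi_S})_S$ is a local homeomorphism by (S3). Hence it is itself a local homeomorphism, and therefore a homeomorphism. ∎

**Lemma 6.** *Let $\sigma\in U_A$, and let $J\subseteq\operatorname{Sim}A$ be the set of simple objects of largest phase. Then $A_J$ is the smallest member of $\operatorname{ch}(\sigma)$ strictly containing $A$.*

*Proof.* Let $\psi$ be the largest phase. Then $\operatorname{Sim}A\subseteq\mathcal P(\psi-1,\psi]$. As above, this gives $\mathcal H_A=\mathcal P(\psi-1,\psi]$ and $A=\mathcal P(>\psi-1)$.

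By additivity of $Z$, all composition factors of an object of $\mathcal P(\psi)$ have phase $\psi$. So $\mathcal P(\psi)$ is the extension closure of $J$, and therefore $\mathcal P(\ge\psi-1)=A_J$. This aisle strictly contains $A$. Every member of $\operatorname{ch}(\sigma)$ either lies in $\mathcal P(>\psi-1)$ or contains $\mathcal P(\ge\psi-1)$, which proves the claim. ∎

*Proof of (b).* By gluing, it suffices to show that $\bigcup_{A\in F_k}U_A$ is contractible for each $k$.

List the finite set $F_k$ so that each aisle precedes those it strictly contains. The first is $B=\mathsf D^{\le k}$. Attach the charts $U_A$ in this order. Each is contractible by Lemma 5, so we only need to show that, for $A\ne B$, the chart $U_A$ meets the union of its predecessors in a contractible set.

Put $I=I(A,B)$, which is nonempty by Lemma 3. Let $\sigma\in U_A$, and let $J$ be as in Lemma 6. Since $\operatorname{ch}(\sigma)$ is totally ordered,
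$$\begin{aligned}
\sigma\text{ lies in an earlier chart}
&\iff A\subsetneq C\subseteq B\text{ for some }C\in\operatorname{ch}(\sigma)\\
&\iff A_J\subseteq B&&\text{(Lemma 6)}\\
&\iff J\subseteq I&&\text{(Lemma 3).}
\end{aligned}$$
In coordinates, the intersection is therefore
$$\Bigl\{(\mu,\phi)\in W_A:\ \max_{S\in I}\phi_S>\phi_T\text{ for every }T\notin I\Bigr\}.$$

This set is star-shaped about the point with all masses $1$, phases $\tfrac12$ on $I$, and phases $0$ off $I$. Indeed, $W_A$ is convex, and for $0\le u\le1$ the defining inequalities imply
$$(1-u)\max_{S\in I}\phi_S+\tfrac u2>(1-u)\phi_T\qquad(T\notin I).$$
So the intersection is contractible. ∎

## 6. Proof of (c)

By Björner's criterion [Bj, Proposition 3.1], we must show that $|Q_{<x}|$ is homeomorphic to a sphere for every cell $x$. The empty set counts as $S^{-1}$. We identify $|Q_{<x}|$ with the barycentric subdivision of a simplicial complex, and shell that complex using Lemma 3.

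First, for an aisle $C$ and an object $X\in\mathsf K$,
$$X\in\mathsf M(C)\iff X\in C\text{ and }\operatorname{Hom}(X,\Sigma C)=0. \tag{5}$$
The forward implication is clear. For the converse, $\operatorname{add}(\mathsf M(C)\cup\{X\})$ is silting and has aisle $C$, so it equals $\mathsf M(C)$.

We also use the standard description of intermediate t-structures [HRS; W]. The members of $[A,\Sigma^{-1}A]$ are exactly the subcategories $\{X\in\Sigma^{-1}A:H_A^1X\in\mathcal T\}$, where $\mathcal T$ is a torsion class in $\mathcal H_A$.

Fix an aisle $A$. For a subcategory $\mathsf N'=\operatorname{add}N'$ of $\mathsf K$, put
$$V(\mathsf N')=\{E\in[A,\Sigma^{-1}A]:\mathsf N'\subseteq\mathsf M(E)\}.$$
The following lemma is a form of Bongartz completion.

**Lemma 7.** *If the cell of a silting pair $(\mathsf N,\mathsf N')$ lies in $[A,\Sigma^{-1}A]$, then it equals $V(\mathsf N')$. Such a pair exists for every $\mathsf N'$ with $V(\mathsf N')\neq\varnothing$.*

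*Proof.* Let the cell be $[C,C']$. By Lemma 2,
$$\Sigma C'=\{X\in C:\operatorname{Hom}(\mathsf N',X)=0\}. \tag{6}$$
Together with (5), this gives $[C,C']\subseteq V(\mathsf N')$.

Conversely, let $E\in V(\mathsf N')$. Then $\Sigma E\subseteq A\subseteq C$ and $\operatorname{Hom}(\mathsf N',\Sigma E)=0$, so $E\subseteq C'$ by (6). Write $\mathsf N=\operatorname{add}N$. In the mutation triangle $Y\to N''\to N\to\Sigma Y$, we have $N''\in\mathsf N'\subseteq E$ and $\Sigma Y\in\Sigma C'\subseteq A\subseteq E$. Hence $N\in E$. This says that $\mathsf M(E)\le\mathsf N$, that is, $C\subseteq E$.

For the second statement, take $E\in V(\mathsf N')$. Let $\mathcal T$ be the smallest torsion class of the length category $\mathcal H_A$ containing $H^1_AN'$, and let $C$ be the corresponding aisle. Then $\mathsf N'\subseteq C\subseteq E$, so $\mathsf N'\subseteq\mathsf M(C)$ by (5).

Let $[C,C']$ be the cell of $(\mathsf M(C),\mathsf N')$. It remains to show that $\Sigma C'\subseteq A$. For $X\in\Sigma C'$, consider the truncation triangle
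$$X_0\to X\to\Sigma^{-1}H^1_AX\to\Sigma X_0,\qquad X_0\in A.$$
We have $\operatorname{Hom}(N',X)=0$ by (6), and $\operatorname{Hom}(N',\Sigma X_0)=0$ by (5). Therefore
$$\operatorname{Hom}(H^1_AN',H^1_AX)=\operatorname{Hom}(N',\Sigma^{-1}H^1_AX)=0.$$
So $H^1_AX$ is torsion-free for $\mathcal T$. It is also torsion, since $X\in C$. Hence it vanishes, and $X\in A$. ∎

A cell determines its pair. So $V$ is a bijection from the subcategories $\mathsf N'$ with $V(\mathsf N')\ne\varnothing$ to the cells in $[A,\Sigma^{-1}A]$. It reverses inclusions. So does its inverse: if $\varnothing\ne V(\mathsf N_1')\subseteq V(\mathsf N_2')$, then $V(\operatorname{add}(\mathsf N_1'\cup\mathsf N_2'))=V(\mathsf N_1')$, and injectivity gives $\mathsf N_2'\subseteq\mathsf N_1'$.

Now let $x=[A,A_I]$ be the cell of $(\mathsf M,\mathsf M')$, so that $x=V(\mathsf M')$. Put $d=\#I$. If $d=0$, then $Q_{<x}$ is empty, so assume $d\ge1$. Let $L$ be the finite simplicial complex whose facets are the $d$-element sets
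$$f(C)=\operatorname{ind}\mathsf M(C)\setminus\operatorname{ind}\mathsf M',\qquad C\in x.$$
By the bijection above,
$$\tau\longmapsto\{C\in x:\tau\subseteq f(C)\}$$
is an anti-isomorphism from the faces of $L$ to $Q_{\le x}$. It sends the empty face to $x$. Thus $|Q_{<x}|$ is the barycentric subdivision of $L$.

*Each face with $d-1$ elements lies in exactly two facets.* Its cell has the form $[C,C_{\{S\}}]$. If $C\subsetneq E\subseteq C_{\{S\}}$, then $I(C,E)$ is a nonempty subset of $\{S\}$, so $E=C_{\{S\}}$ by Lemma 3. The cell therefore has exactly two elements.

*The complex $L$ is shellable.* List $x$ so that each aisle precedes those it strictly contains. Suppose $E$ precedes $C$. We must find a facet preceding $f(C)$ that contains $f(E)\cap f(C)$ and shares $d-1$ elements with $f(C)$.

Let $B$ be the greatest element of the cell of the face $f(E)\cap f(C)$. Then $B$ contains both $E$ and $C$. Since $E\not\subseteq C$, we have $B\ne C$. Lemma 3 gives a simple object $S$ with $C\subsetneq C_{\{S\}}\subseteq B$. The aisle $C_{\{S\}}$ precedes $C$ and belongs to that cell, so its facet contains $f(E)\cap f(C)$. By Lemma 2, this facet shares $d-1$ elements with $f(C)$.

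A finite shellable $(d-1)$-dimensional simplicial complex in which every codimension-one face lies in exactly two facets is homeomorphic to $S^{d-1}$ [DaK]. Hence $|Q_{<x}|\cong S^{d-1}$. This proves (c) and completes the proof of the theorem. ∎
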